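\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}

\begin{document}

\title[Galois groups of higher local fields]
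{Galois groups of higher local fields without restrictions on period and nilpotent class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an $N$-dimensional local field of characteristic $0$ with first residue field of characteristic $p$. For $p>2$ and $\zeta_p\in K$, Abrashkin described by generators and relations the maximal quotient $\Gamma_{<p}$ of period $p$ and nilpotent class $<p$ of the absolute Galois group $\Gamma_K$. We describe the whole group $\Gamma_K$, for all $p$ and all $K$, and also its maximal pro-$p$ quotient when $\zeta_p\in K$. The Lie algebra of $\Gamma_{<p}$ is replaced by a Magnus algebra with an explicit coproduct, and the relations are given by recurrent formulas. We also settle the question whether the $N$ Kummer generators of $\Gamma_{<p}$ can be chosen to commute. For $N\geqslant2$ this is possible only if $p=3$. If $p\geqslant5$, no two independent elements of $\Gamma_K$ commute even modulo $p$-th powers and fourth commutators. Hence, in contrast with the Demushkin case, the relations of $\Gamma_{<p}$ cannot be made quadratic.
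\end{abstract}
\maketitle

\section*{Introduction}

Fix a prime number $p$.

\subsection{Higher local fields}
Local fields of dimension $0$ are the finite fields. A local field of dimension $N\geqslant1$ is a complete discrete valuation field whose residue field, called the first residue field, is local of dimension $N-1$. See \cite{Zh} for their classification and for their special topology, the $\cP$-topology.

Let $K$ be such a field, of characteristic $0$ and with first residue field of characteristic $p$. We study its absolute Galois group $\Gamma_K$ and the maximal pro-$p$ quotient $\Gamma_K(p)$. The other higher local fields bring nothing new: those of characteristic $p$ are covered by Sect.\,\ref{S1}, and $\Gamma_{K((s))}=\widehat\Z(1)\rtimes\Gamma_K$.

\subsection{Review of known results}
If $N=1$, the group $\Gamma_K(p)$ is free when $\zeta_p\notin K$ (Shafarevich) and has one relation when $\zeta_p\in K$ (Demushkin), cf.\,\cite{Ko}. For odd $p$ the group $\Gamma_K$ was described in \cite{JW}. Abrashkin \cite{Ab2,Ab3} treated the quotients of nilpotent class $<p$ by another method, based on the field of norms.

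For $N\geqslant2$ the strongest description known to us is \cite[Theorem 5.8]{Ab1}. It assumes $p>2$ and $\zeta_p\in K$, and concerns
$$\Gamma_{<p}=\Gamma_K/\Gamma_K^pC_p(\Gamma_K).$$
The Campbell--Hausdorff formula turns this group into a Lie $\F_p$-algebra $L$, and a dense subalgebra $L^{\cP}$ is presented by two families of generators. The first family comes from the Artin--Schreier theory of a field of norms. The second consists of lifts $\bar l^{(1)},\dots,\bar l^{(N)}$ of the generators of $\Gal(K(\pi_1^{1/p},\dots,\pi_N^{1/p})/K)$, where the $\pi_i$ are local parameters of $K$. The relations are obtained by a recurrent procedure.

The restrictions on period and class are needed there both for the passage to Lie algebras and for the approximation of the Galois action. The commutators $[\bar l^{(i)},\bar l^{(j)}]$ are the subject of an open question in \cite[Sect.\,0.4e]{Ab1}, where it is expected that they vanish for suitable lifts.

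\subsection{Main results}
We remove the restrictions on the period, the class, the prime $p$ and the roots of unity, and we answer the question about commutators.

\medskip
a) Let $\cK$ be a higher local field of characteristic $p$. For an explicit tame extension $\cE$ of $\cK$, we identify $\cG=\Gal(\cE(p)/\cE)$ with the group-like elements of a Magnus algebra $\cA$. The coproduct of $\cA$ is given by recurrent formulas (Prop.\,\ref{P1.3}). This takes the place of the Campbell--Hausdorff law and works in every nilpotent class.

\medskip
b) The lifts to $\cE(p)$ of an automorphism of $\cE$ are the solutions of two explicit equations, and there is a closed formula for their composition (Theorem \ref{T1.4}). The equations are solved degree by degree, with explicit free parameters (Prop.\,\ref{P1.5}).

\medskip
c) Our main result is Theorem \ref{T3.1}. For every $K$ it gives an explicit model of $\Gamma_K$ and a presentation by generators and relations. If $\zeta_p\in K$ it does the same for $\Gamma_K(p)$. As in \cite{Ab1}, there is a dense $\cP$-subgroup in which everything is expressed through generators indexed by monomials.

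\medskip
d) Suppose $p\geqslant5$ and $\zeta_p\in K$. Then two elements of $\Gamma_K$ which are independent modulo $\Gamma_K^pC_2(\Gamma_K)$ never commute modulo $\Gamma_K^pC_4(\Gamma_K)$ (Theorem \ref{T4.1}). It follows that, for $N\geqslant2$, commuting lifts $\bar l^{(i)}$ exist if and only if $p=3$. Moreover, for $N\geqslant2$ and $p\geqslant5$ the algebra $L$ cannot be defined by homogeneous relations (Cor.\,\ref{C4.5}).

\subsection{Final remarks}
a) Our presentation is recursive, like that of \cite{Ab1}, and is not minimal. Its input is the action of finitely many automorphisms on the local parameters of a field of norms, whereas one power series suffices for $\Gamma_{<p}$. This action has a closed form for absolutely unramified fields and their cyclotomic extensions. For other $K$ it is found by successive approximation, cf.\,Sect.\,\ref{S3.1}.

\medskip
b) The operators $\cR$ and $\cS$, the encoding of lifts by pairs and the idea of the $\cP$-subgroup are taken from \cite{Ab1}. The Magnus algebra form of Artin--Schreier theory (Prop.\,\ref{P1.2}) is also due to Abrashkin, cf.\,\cite{Ab4,Ab5}. What we add is a choice of base point for which the coproduct can be computed, so that we recover the group and not only its group algebra. The base point consists of iterated versions of Abhyankar's series \cite{Abh}. They multiply by the quasi-shuffle rule, cf.\,\cite{Ho}.

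\medskip
c) Elements commuting modulo third commutators come from valuations \cite{AEJ,BT,To}, possibly of residue characteristic $p$. Lemma \ref{L4.3} is an easy case of that theory. Non-cyclic abelian subgroups of the whole group $\Gamma_K(p)$ require a valuation of residue characteristic different from $p$ \cite{EK}. Theorem \ref{T4.1} shows that for our fields the obstruction appears at the first possible level. The function $M_1$ in its proof is a form of the Galois dilogarithm modulo $p$, cf.\,\cite{NW}.

\medskip
d) The vanishing of $[\bar l^{(i)},\bar l^{(j)}]$ modulo $C_4(L)$ is reported, without details, in \cite[Sect.\,0.4e and 4.6]{Ab1}. For $p\geqslant5$ this contradicts Cor.\,\ref{C4.5}, whose proof does not use the formulas of that paper. Theorem 5.8 of \cite{Ab1} does not depend on the reported computation.

\subsection{Notation}
For a profinite group or Lie algebra, $C_s$ is the $s$-th term of the closed lower central series. For a field $E$, its maximal $p$-extension is $E(p)$. In characteristic $p$ we write $\sigma$ for the $p$-th power map. Tensor products and $\Hom$ are taken over $\F_p$.

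\section{Artin--Schreier theory in arbitrary nilpotent class}\label{S1}

\subsection{The field $\cE$}\label{S1.1}
Let $\cK=k((t_N))\dots((t_1))$ with $k$ finite of characteristic $p$. Order $\Q^N$ lexicographically. Then $\cK$ is the field $k((t^{\Z^N}))$ of series $\sum\beta_bt^b$ with well ordered support in $\Z^N$. It lies in the field of Hahn series $\cH=\bar k((t^{\Q^N}))$, which is algebraically closed \cite{ML}. We take all algebraic extensions of $\cK$ inside $\cH$.

Let $\cH_-$ be the ring (without unit) of series with negative support. The map $\sigma-\id$ is surjective on $\cH$, has kernel $\F_p$ and respects the decomposition by the sign of the exponents. So it is bijective on $\cH_-$.

We treat two cases at once.
\begin{itemize}
\item[(p)] $\cE$ is the union of the fields $k'((t^{\Z^N}))$ over the finite $p$-extensions $k'$ of $k$. Here $\cE(p)=\cK(p)$.
\item[(abs)] $\cE$ is the union of the fields $k'((t^{\frac1n\Z^N}))$ over all finite $k'/k$ and all $n$ prime to $p$. This is the maximal tame extension for the valuation of rank $N$, so $\cE(p)=\cK_{sep}$.
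\end{itemize}
Let $k_\infty$ be the union of the fields $k'$, and let $\Lambda$ be the group of exponents of $\cE$. The sign of the exponents gives $\cE=\cE_-\oplus k_\infty\oplus\cE_+$. Put
$$V=\{a\in\cE_-\mid\text{no exponent of $a$ lies in }p\Lambda\}.$$

Let $\mathcal C$ be the operator on $\cE_-$ which sends $\beta t^{pb}$, $b\in\Lambda$, to $\beta^{1/p}t^b$ and kills the other terms. On a well ordered set of negative elements of $\frac1n\Z^N$ the first non-zero coordinate takes finitely many values. Hence each element of $\cE_-$ is killed by a power of $\mathcal C$.

Define an $\F_p$-linear operator $\cR$ on $\cE$. On $\cE_-$ it is $\sum_{i\geqslant1}\mathcal C^i$. On $\cE_+$ it is $-\sum_{i\geqslant0}\sigma^i$. On $k_\infty$ it is a fixed linear right inverse of $\sigma-\id$. Define $\cS$ by
\begin{equation}\label{E1.1}
b=\cS b+(\sigma-\id)\cR b,\qquad b\in\cE .
\end{equation}
Then $\cS$ kills $k_\infty\oplus\cE_+$. On $\cE_-$ it equals $\sum_{i\geqslant0}(\id-\sigma\mathcal C)\mathcal C^i$, so it takes values in $V$. For $0\ne x\in\cE_-$ the least exponent of $\sigma x-x$ lies in $p\Lambda$. Therefore $\cE=V\oplus(\sigma-\id)\cE$, and $\cS$ is the projection onto $V$.

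\subsection{The Magnus algebra and the recurrent procedure}\label{S1.2}
Let $T=\bigoplus_{d\geqslant0}V^{\otimes d}$. We write $[a_1|\dots|a_d]$ for $a_1\otimes\dots\otimes a_d$ and call it a word of length $d$. The empty word is $\emptyset$. For a commutative $\F_p$-algebra $R$ put $\cA_R=\Hom(T,R)$, with the product
$$(xy)(w)=\sum_{w=w'w''}x(w')y(w'').$$
If $I$ is a basis of $V$ and $D_i$, $i\in I$, are the coordinate functions, then $\cA:=\cA_{\F_p}$ is the profinite algebra of non-commutative power series in the $D_i$.

Define $\cB_R=\Hom(T\otimes T,R)$ and $\cB=\cB_{\F_p}$ in the same way, with pairs of words in place of words. For $x,y\in\cA_R$ put $(x\otimes y)(w',w'')=x(w')y(w'')$. An element of $\cA_R$ or $\cB_R$ is \emph{unipotent} if its value at $\emptyset$ is $1$. Endomorphisms of $R$, such as $\sigma$, act on the values.

Let $e\in\cA_\cE$ be the unipotent element with $e[a]=a$ which vanishes on all longer words. Suppose $\nu$ is an element of $\cA_\cE$ (or $\cB_\cE$) with values in $V$ and with $\nu(\emptyset)=0$. Put
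\begin{equation}\label{E1.2}
\alpha(x)(w)=\sum_{w=w_1\cdots w_r}x[\nu(w_1)|\dots|\nu(w_r)],
\end{equation}
the sum being over all decompositions into non-empty factors. This is the substitution which sends $D_i$ to the $i$-th coordinate of $\nu$. It is a homomorphism from $\cA_R$ to $\cA_R$ (or $\cB_R$) for every $R$, it commutes with maps on values, and $\alpha(e)=1+\nu$. Every continuous homomorphism from $\cA$ to $\cA$ or $\cB$ arises in this way from a unique $\nu$.

\begin{Lem}\label{L1.1}
Let $x$ be a unipotent element of $\cA_\cE$ or $\cB_\cE$. Put $c(\emptyset)=1$, $\nu(\emptyset)=0$ and, by induction on the length of $w\ne\emptyset$,
\begin{equation}\label{E1.3}
\begin{gathered}
b(w)=x(w)+\sum_{\substack{w=w'w''\\ w',w''\ne\emptyset}}\bigl(x(w')c(w'')-c(w')^p\,\nu(w'')\bigr),\\
c(w)=\cR\,b(w),\qquad \nu(w)=\cS\,b(w).
\end{gathered}
\end{equation}
If $\alpha$ corresponds to $\nu$, then $xc=\sigma(c)\,\alpha(e)$. If $x-1$ has values in $\cE_-$, then so has $c-1$.
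\end{Lem}

\begin{proof}
The value of $xc-\sigma(c)(1+\nu)$ at $w\ne\emptyset$ is $b(w)+c(w)-c(w)^p-\nu(w)$, and this is $0$ by \eqref{E1.1}. The last assertion holds because the ring $\cE_-$ contains $V$ and is stable under $\cR$.
\end{proof}

\subsection{The group $\cG$ and the coproduct}\label{S1.3}
Let $\cG=\Gal(\cE(p)/\cE)$. Define a unipotent $f\in\cA_\cH$ by the conditions
$$f[a|w]\in\cH_-,\qquad(\sigma-\id)f[a|w]=a\,f(w).$$
Explicitly,
$$f[a_1|\dots|a_d]=\sum_{0<i_1<\dots<i_d}a_1^{1/p^{i_1}}\cdots a_d^{1/p^{i_d}}.$$
Then $\sigma f=ef$, and the values of $f$ lie in $\cE(p)$.

If $y_1,y_2$ are unipotent solutions over $\cH$ of one equation $\sigma y=xy$, then $y_1^{-1}y_2$ has values in $\F_p$. If $y_1-1$ and $y_2-1$ have values in $\cH_-$, it follows that $y_1=y_2$.

\begin{Prop}\label{P1.2}
The map $\pi_f(g)=f^{-1}g(f)$ extends to an isomorphism of profinite algebras $\F_p[[\cG]]\simeq\cA$.
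\end{Prop}

\begin{proof}
Since $g(f)=f\pi_f(g)$ and $\pi_f(g)\in\cA$, the map is a continuous homomorphism. The function $g\mapsto\pi_f(g)[a]$ is the Artin--Schreier character of $a$, and these characters identify $V$ with $H^1(\cG,\F_p)$.

As $\cE$ has characteristic $p$, the group $\cG$ is a free pro-$p$ group. Take free generators $g_i$ dual to a basis $I$ of $V$. Then $\F_p[[\cG]]$ is the algebra of power series in the $g_i-1$, cf.\,\cite{Ko}, and $\pi_f(g_i)=1+D_i+$ (terms of higher degree). So $\pi_f$ is bijective on the associated graded algebras, and hence bijective.
\end{proof}

From now on we identify $\cG$ with its image in $\cA$. Apply Lemma \ref{L1.1} to $x=e\otimes e$. We obtain a unipotent $m\in\cB_\cE$ and a homomorphism $\Delta:\cA\to\cB$ such that
$$(e\otimes e)\,m=\sigma(m)\,\Delta(e).$$

\begin{Prop}\label{P1.3}
We have $f\otimes f=m\,\Delta(f)$. The map $\Delta$ is the coproduct of $\F_p[[\cG]]$, and
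$$\cG=\{u\in\cA\mid u\text{ is unipotent and }\Delta(u)=u\otimes u\}.$$
\end{Prop}

\begin{proof}
Both $f\otimes f$ and $m\Delta(f)$ solve $\sigma y=(e\otimes e)y$. For both of them $y-1$ has values in $\cH_-$, by the last part of Lemma \ref{L1.1}. So they are equal. Applying $g\in\cG$ to this equality gives $g\otimes g=\Delta(g)$. Finally, a group-like element of $\F_p[[\cG]]$ is a character of the ring of continuous functions $\cG\to\F_p$, that is, a point of $\cG$.
\end{proof}

Thus $T$ is the ring of continuous functions on $\cG$, with the product $*$ defined by $u(w'*w'')=\Delta(u)(w',w'')$. The procedure \eqref{E1.3} gives $\nu([a],\emptyset)=\nu(\emptyset,[a])=a$. By \eqref{E1.2}, for non-empty $w',w''$ we get
\begin{equation}\label{E1.4}
w'*w''=w'\sh w''+(\text{shorter non-empty words}),
\end{equation}
where $\sh$ is the shuffle product. For example,
$$[a]*[a']=[a|a']+[a'|a]+[\cS(aa')].$$

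\subsection{Lifts of $\gamma\in\Aut\,\cE$}\label{S1.4}
Let $\Sigma$ be a group of automorphisms of $\cE$. Denote by $\Gamma_\Sigma$ the group of all lifts of its elements to $\cE(p)$. It is an extension of $\Sigma$ by $\cG$.

\begin{definition}
A pair $(\gamma,c)$, with $\gamma\in\Sigma$ and $c\in\cA_\cE$ unipotent, is \emph{admissible} if there is a continuous endomorphism $\alpha$ of $\cA$ such that
\begin{align}
\gamma(e)\,c&=\sigma(c)\,\alpha(e),\label{E1.5}\\
(c\otimes c)\cdot(\alpha\otimes\alpha)(m)&=\gamma(m)\,\Delta(c).\label{E1.6}
\end{align}
\end{definition}

By \eqref{E1.5}, the pair determines $\alpha$. Let $(c_\gamma,\alpha_\gamma)$ be the solution of \eqref{E1.5} which Lemma \ref{L1.1} gives for $x=\gamma(e)$.

\begin{Thm}\label{T1.4}
The formula $\hat\gamma(f)=c\,\alpha(f)$ defines a bijection between the elements $\hat\gamma\in\Gamma_\Sigma$ and the admissible pairs $(\gamma,c)$, where $\gamma=\hat\gamma|_\cE$. The group law is
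\begin{equation}\label{E1.7}
(\gamma,c)(\gamma',c')=(\gamma\gamma',\ \gamma(c')\,\alpha'(c)).
\end{equation}
An element $g\in\cG$ corresponds to $(\id,g)$, and $\hat\gamma^{-1}g\hat\gamma=\alpha(g)$.
\end{Thm}

\begin{proof}
If $(c,\alpha)$ solves \eqref{E1.5}, then $y=c\,\alpha(f)$ solves $\sigma y=\gamma(e)y$, and
\begin{equation}\label{E1.8}
y^{-1}g(y)=\alpha(g)\qquad\text{for }g\in\cG.
\end{equation}
So $y$ determines $\alpha$, and then $c$. For a unipotent $u\in\cA$, the couple $(cu,\ u^{-1}\alpha(\cdot)u)$ is again a solution of \eqref{E1.5}, and it gives $yu$. Hence the solutions of \eqref{E1.5} correspond bijectively to the unipotent solutions of $\sigma y=\gamma(e)y$. They are exactly the couples with $c=c_\gamma u$.

For a lift $\hat\gamma$, the element $y=\hat\gamma(f)$ is such a solution, and so it defines $(c,\alpha)$. Here $y^{-1}g(y)=\hat\gamma^{-1}g\hat\gamma$. By \eqref{E1.8}, $\alpha$ is induced by this automorphism of $\cG$, and therefore $\Delta\alpha=(\alpha\otimes\alpha)\Delta$. Apply $\hat\gamma$ to $f\otimes f=m\Delta(f)$. This gives
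$$(c\otimes c)\cdot(\alpha\otimes\alpha)(m)\cdot(\alpha\otimes\alpha)\Delta(f)=\gamma(m)\,\Delta(c)\cdot\Delta\alpha(f).$$
Cancelling the last factors, we obtain \eqref{E1.6}.

When $c$ is replaced by $cu$, the left side of \eqref{E1.6} is multiplied on the right by $u\otimes u$, and the right side by $\Delta(u)$. By Prop.\,\ref{P1.3}, the admissible pairs over $\gamma$ are therefore the pairs $(\gamma,cg)$ with $g\in\cG$. They correspond to the lifts $\hat\gamma g$. This proves the bijection. Formula \eqref{E1.7} follows from
$$\hat\gamma\hat\gamma'(f)=\hat\gamma(c'\alpha'(f))=\gamma(c')\,\alpha'(c)\,\alpha'\alpha(f).\qedhere$$
\end{proof}

\subsection{Coordinates on the set of lifts}\label{S1.5}
By the last proof, the admissible pairs over $\gamma$ are the pairs $(\gamma,c_\gamma u)$ in which $u\in\cA$ is unipotent and
\begin{equation}\label{E1.9}
\begin{gathered}
u\otimes u=\theta_\gamma\,\Delta(u),\\
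\theta_\gamma:=\bigl((c_\gamma\otimes c_\gamma)\cdot(\alpha_\gamma\otimes\alpha_\gamma)(m)\bigr)^{-1}\gamma(m)\,\Delta(c_\gamma).
\end{gathered}
\end{equation}
Since lifts exist, $\theta_\gamma$ has values in $\F_p$. For $\gamma=\id$ we have $c_\gamma=1$ and $\theta_\gamma=1$.

Evaluate \eqref{E1.9} at a pair of non-empty words of total length $d$. By \eqref{E1.4} the result has the form
\begin{equation}\label{E1.10}
u(w'\sh w'')=h_d(w',w''),
\end{equation}
where $h_d$ is built from $\theta_\gamma$, $\Delta(e)$ and the values of $u$ in lengths $<d$.

Fix a totally ordered basis $I$ of $V$. A word in the alphabet $I$ is a Lyndon word if it is non-empty and smaller than all its proper non-empty suffixes. Call a word \emph{special} if it is a Lyndon word repeated $p^j$ times, $j\geqslant0$. Let $\cW$ be the set of special words. We use Radford's theorem \cite{Ra}:

\medskip
\emph{The shuffle algebra $(T,\sh)$ over $\F_p$ is the polynomial algebra on $\cW$ modulo the $p$-th powers of the variables.}
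\medskip

In particular, the special words of length $d$ form a basis of $V^{\otimes d}$ modulo the shuffles of non-empty words. This holds separately for each multiset of letters.

\begin{Prop}\label{P1.5}
{\rm a)} Suppose a linear form $\delta$ on $V^{\otimes d}$, $d\geqslant1$, kills the shuffles of non-empty words. Then some $g\in\cG$ equals $1+\delta$ in lengths $\leqslant d$.

{\rm b)} For every $\gamma$ and every function $\lambda:\cW\to\F_p$, equation \eqref{E1.9} has a unique unipotent solution $u$ with $u|_\cW=\lambda$. Its other values are found from \eqref{E1.10} by induction on the length.
\end{Prop}

\begin{proof}
By Radford's theorem and \eqref{E1.10}, the values of a solution in lengths $\leqslant d$ are determined by its special values in lengths $\leqslant d$. This gives the uniqueness and the last assertion.

By Radford's theorem and \eqref{E1.4}, the $*$-monomials in special words with exponents $<p$ form a basis of $T$. So the restriction map $\cG\to\F_p^{\cW}$ induces an isomorphism of the rings of continuous $\F_p$-valued functions. Hence it is a homeomorphism.

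Choose $g\in\cG$ whose special values are $0$ in lengths $<d$ and agree with $\delta$ in length $d$. Then $g$ agrees with $1$ in lengths $<d$. By \eqref{E1.4} it kills the shuffles of length $d$, so it agrees with $\delta$ in that length. This proves a).

For b), start from any solution of \eqref{E1.9}. Multiply it on the right by elements from a) to correct its special values in lengths $1,2,\dots$ successively. The products converge to the required solution.
\end{proof}

For $i\in I$, let $x_i\in\cG$ be the element with value $1$ at the letter $i$ and $0$ at all other special words. The $x_i$ tend to $1$ and are dual to $I$, so they are free generators of $\cG$.

An element $g\in\cG\subset\cA$ is turned into a pro-$p$ word in the $x_i$ in the usual way. The leading term of $g-1$ kills shuffles. It is therefore a combination of $p^j$-th powers of Lyndon brackets in the $D_i$, cf.\,\cite{Re}. Divide $g$ by the corresponding product of powers of commutators in the $x_i$, and repeat.

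\section{$\cP$-topology and the group $\Gamma_\Sigma^{\cP}$}\label{S2}

For $N\geqslant2$ the space $V$ has no natural basis. Following \cite{Ab1}, we show that monomials suffice for a dense subgroup.

\subsection{$\cP$-continuous forms}
Write $k_\infty$ as the union of a tower of finite fields, and fix an $\F_p$-basis of $k_\infty$ compatible with this tower. A \emph{box} in $\cE$ is the set of all series with coefficients in a given field of the tower and with support in a given well ordered subset of some $\frac1n\Z^N\subset\Lambda$. It is compact for the topology of coefficientwise convergence. Boxes are the basic sequentially compact sets of the $\cP$-topology, cf.\,\cite[Sect.\,2.2]{Ab1}. A box in $V$ is the intersection of a box with $V$.

Call a multilinear map with values in $\cE$ \emph{$\cP$-continuous} if it maps every product of boxes continuously into a box. Multiplication, $\sigma$, $\cR$ and $\cS$ have this property, by their definitions. An element of $\cA_\cE$ or $\cB_\cE$ is $\cP$-continuous if it is so in each length.

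Assume that all $\gamma\in\Sigma$ are $\cP$-continuous. In each length, formulas \eqref{E1.2}, \eqref{E1.3} and \eqref{E1.9} involve finitely many $\cP$-continuous operations. Hence $m$, $\Delta(e)$, $c_\gamma$, $\alpha_\gamma(e)$ and $\theta_\gamma$ are $\cP$-continuous.

Let $I^\cP$ be the set of monomials $\beta t^{-b}$, with $\beta$ in the chosen basis of $k_\infty$, $b\in\Lambda\setminus p\Lambda$ and $b>0$. Order it totally, and let $\cW^\cP$ be the set of special words in this alphabet.

Call a function on words in $I^\cP$ \emph{$\cP$-finite} if, for each $d$ and each box, it is non-zero on only finitely many words of length $d$ with letters in that box. A continuous $\F_p$-valued multilinear form on boxes factors through finite quotients of them. So restriction to monomials identifies the $\cP$-continuous elements of $\cA$ with the $\cP$-finite functions.

\subsection{The subgroup $\Gamma_\Sigma^\cP$}
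Let $\Gamma_\Sigma^\cP$ be the set of admissible pairs $(\gamma,c)$ with $c$ $\cP$-continuous.

\begin{Thm}\label{T2.1}
{\rm a)} The map $(\gamma,c_\gamma u)\mapsto(\gamma,u|_{\cW^\cP})$ is a bijection from $\Gamma_\Sigma^\cP$ onto the product of $\Sigma$ and the set of $\cP$-finite functions $\cW^\cP\to\F_p$.

{\rm b)} $\Gamma_\Sigma^\cP$ is a subgroup of $\Gamma_\Sigma$. Its elements $x_i^\cP\in\cG$, $i\in I^\cP$, which correspond to the characteristic functions of the letters, generate a dense subgroup of $\cG$.
\end{Thm}

\begin{proof}
a) Injectivity follows from \eqref{E1.10} and continuity. For surjectivity, fix $\gamma$ and a $\cP$-finite function $\lambda$. Suppose $u$ is a solution of \eqref{E1.9} which, in lengths $<d$, is $\cP$-continuous and agrees with $\lambda$. Then $h_d$ is $\cP$-continuous.

For each multiset of $d$ letters from $I^\cP$, \eqref{E1.10} is a finite linear system for the values on the words with these letters. It is consistent, because $u$ solves it. By Radford's theorem it has a unique solution $u'$ which agrees with $\lambda$ on special words. This solution is zero if $h_d$ and $\lambda$ vanish for the given multiset.

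So $u'$ is $\cP$-finite and extends to a $\cP$-continuous form on $V^{\otimes d}$. By continuity, this form satisfies \eqref{E1.10} for all words. Thus $u'-u$ kills the shuffles of length $d$. By Prop.\,\ref{P1.5}a), there is $g\in\cG$ such that $ug$ agrees with $u$ in lengths $<d$ and with $u'$ in length $d$. Repeat this for all $d$ and pass to the limit.

b) By \eqref{E1.5} and \eqref{E1.7}, the set $\Gamma_\Sigma^\cP$ is closed under products. It maps onto $\Sigma$ by a), and its intersection with $\cG$ is closed under inversion in $\cA$. Hence it is a group. The coordinates at monomials separate the points of $V=H^1(\cG,\F_p)$. So no non-zero character of $\cG$ kills all the $x_i^\cP$.
\end{proof}

\section{Characteristic 0 case}\label{S3}

Let $K$ be an $N$-dimensional local field of characteristic $0$. Write its first residue field as $F=k_0((s_N))\dots((s_2))$, where $k_0$ is finite of characteristic $p$.

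\subsection{The field-of-norms functor}\label{S3.1}
Choose lifts $\pi_i\in K$ of the $s_i$. They lie in an absolutely unramified complete subfield $K_0\subset K$ with residue field $F$, and $[K:K_0]<\infty$. Choose compatible systems of roots $\zeta_{p^n}$ and $\pi_i^{1/p^n}$, and let $K_{0,\infty}$ be the field they generate over $K_0$. We use the following result \cite[Sect.\,1.3 and 2.3]{Sch}, cf.\,also \cite{An}.

\medskip
\emph{The group $\Gamma_{K_0}$ acts on a separable closure of $\cK_0=F((X))$ and preserves $\cK_0$. If $g(\zeta_{p^n})=\zeta_{p^n}^a$ and $g(\pi_i^{1/p^n})=\zeta_{p^n}^{b_i}\pi_i^{1/p^n}$ for all $n$, then $g$ acts on $\cK_0$ by the $k_0$-linear substitution
\begin{equation}\label{E3.1}
X\mapsto(1+X)^a-1,\qquad s_i\mapsto s_i(1+X)^{b_i}.
\end{equation}
This action identifies $\Gamma_{K_{0,\infty}}$ with $\Gal(\cK_{0,sep}/\cK_0)$.}
\medskip

Put $K_\infty=KK_{0,\infty}$, and let $\cK\subset\cK_{0,sep}$ be the fixed field of $\Gamma_{K_\infty}$. It is finite over $\cK_0$, so it has the form $k((t_N))\dots((t_1))$. The group $\Sigma_0=\Gal(K_\infty/K)$ is open in $\Z_p^{N-1}\rtimes\Z_p^*$. By \eqref{E3.1} it acts faithfully on $\cK$.

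Form $\cE$ as in Sect.\,\ref{S1.1}, and let $\Sigma$ be the group of all lifts to $\cE$ of the elements of $\Sigma_0$. It is a topologically finitely generated profinite group. The substitutions \eqref{E3.1} are $\cP$-continuous. Hence so are the elements of $\Sigma$, because the $\cP$-topology of a finite extension is the product topology, cf.\,\cite[Sect.\,2.2]{Ab1}.

If $K\subset K_{0,\infty}$, then $\cK=\cK_0$ and the action is \eqref{E3.1} itself. In general, write $\cK=\cK_0(y)$ and let $P$ be the minimal polynomial of $y$. For $\gamma\in\Sigma_0$, the element $\gamma(y)$ is a simple root of $\gamma(P)$. Newton's method recovers it from an approximation of finite $X$-adic precision.

\subsection{Explicit structure of $\Gamma_K$ and $\Gamma_K(p)$}
In case (abs) put $G=\Gamma_K$. In case (p) assume that $\zeta_p\in K$, and put $G=\Gamma_K(p)$.

Choose a presentation of $\Sigma$ with generators $\gamma_1,\dots,\gamma_d$ and a set of relations $r$. In case (p) the group $\Sigma$ is pro-$p$, and presentations and free products are taken in pro-$p$ groups. In case (abs) they are taken in profinite groups. Let $\tau_j=(\gamma_j,c_j)$ be admissible pairs, with endomorphisms $\alpha_j$. For instance, take $\lambda=0$ in Prop.\,\ref{P1.5} or in Theorem \ref{T2.1}.

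\begin{Thm}\label{T3.1}
Let $p$ and $N\geqslant1$ be arbitrary.

{\rm a)} The group $G$ is isomorphic to the group of admissible pairs $(\gamma,c)$, $\gamma\in\Sigma$, with the composition law \eqref{E1.7}. Its topology is the weakest one for which $\gamma\in\Sigma$ and all $\alpha(g)\in\cG$, $g\in\cG$, depend continuously on the pair.

{\rm b)} The group $G$ is the quotient of the free product of the free pro-$p$ group on the $x_i$, $i\in I$, and the free group on $\tau_1,\dots,\tau_d$ by the relations
$$\tau_j^{-1}x_i\tau_j=\alpha_j(x_i),\qquad r(\tau_1,\dots,\tau_d)=g_r .$$
Here $(\id,g_r)$ is the value of $r$ on the pairs $\tau_j$ under the law \eqref{E1.7}. In particular, if $\gamma_j$ and $\gamma_l$ commute, then
\begin{equation}\label{E3.2}
\tau_j\tau_l=\tau_l\tau_j\cdot\bigl(\gamma_l(c_j)\,\alpha_j(c_l)\bigr)^{-1}\gamma_j(c_l)\,\alpha_l(c_j).
\end{equation}

{\rm c)} The subgroup $G^\cP=\Gamma_\Sigma^\cP$ is dense in $G$. Its elements are uniquely parametrized by $\gamma\in\Sigma$ and a $\cP$-finite function on special words in monomials.
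\end{Thm}

\begin{proof}
a) By Sect.\,\ref{S3.1}, $\Gamma_K$ is the group of all lifts of the elements of $\Sigma_0$ to $\cK_{sep}$. In case (abs) this is $\Gamma_\Sigma$. In case (p) the extension $K_\infty/K$ is a $p$-extension, so $K(p)=K_\infty(p)$. Then $\Gamma_K(p)$ is the group of all lifts to $\cK(p)=\cE(p)$, which is again $\Gamma_\Sigma$. Now apply Theorem \ref{T1.4}.

The map $G\to\Sigma\times\prod_{g\in\cG}\cG$ given by $\gamma$ and the $\alpha(g)$ is continuous. It is injective, because the non-abelian free pro-$p$ group $\cG$ has trivial centre. As $G$ is compact, this map is a homeomorphism onto its image.

b) Let $G'$ be the group with the stated presentation. The relations hold in $G$ by Theorem \ref{T1.4}, so there is a surjection $G'\to G$. The closed subgroup of $G'$ generated by the $x_i$ maps isomorphically onto $\cG$. It is normal, since the $\alpha_j$ are automorphisms of $\cG$. The quotient by it is $\Sigma$. Hence $G'=G$. Formula \eqref{E3.2} follows from \eqref{E1.7}.

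c) This follows from Theorem \ref{T2.1}.
\end{proof}

\begin{remark}
Consider case (p). If $p>2$, then $\Sigma$ has a normal series with $N+1$ factors $\Z_p$. So one can take $d=N+1$ and $N(N+1)/2$ relations $r$.

Suppose that the $\gamma_j$ generate $\Sigma$ minimally, and that $I$ contains a basis $I_0$ of the image of $K^*/K^{*p}=H^1(G,\F_p)$ in $V$. By the inflation--restriction sequence, the $\tau_j$ and the $x_i$ with $i\in I_0$ then form a minimal system of generators of $\Gamma_K(p)$.
\end{remark}

\subsection{Simplest example}
Let $p>2$ and $K=\Q_p(\zeta_p)\{\{\pi_2\}\}$. For this field, relations modulo $p$-th powers and third commutators are written out in \cite[Sect.\,5]{Ab1}.

Here $\cK=\F_p((s))((X))$. The monomials are $\beta X^{-i}s^{-j}$, where $(i,j)>(0,0)$ and $(i,j)\notin p\Z^2$. In case (p) the group $\Sigma$ is generated by the Frobenius automorphism $\varphi$ of $k_\infty$ and by the $k_\infty$-linear maps
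\begin{align*}
\gamma_1&:X^{-i}s^{-j}\mapsto X^{-i}s^{-j}(1+X^{p-1}+X^p)^{-i},\\
\gamma_2&:X^{-i}s^{-j}\mapsto X^{-i}s^{-j}(1+X)^{-j}.
\end{align*}
The relations of $\Sigma$ say that $\varphi$ is central and that $\gamma_1\gamma_2=\gamma_2^{1+p}\gamma_1$.

For $\gamma=\gamma_1,\gamma_2$, the procedure \eqref{E1.3} begins with
\begin{gather*}
c_\gamma[a]=\cR(\gamma a),\qquad \nu[a]=\cS(\gamma a),\\
\nu[a|a']=\cS\bigl(\gamma(a)\,\cR(\gamma a')-\cR(\gamma a)^p\,\cS(\gamma a')\bigr).
\end{gather*}
The coefficientwise extension of $\varphi$ to $\cH$ preserves $\cH_-$. So $\tau_0=(\varphi,1)$ is admissible, with $\alpha_0(x)(w)=x(\varphi w)$.

The whole group $\Gamma_K(p)$ is generated by the $x_i$ and $\tau_0,\tau_1,\tau_2$. Its relations are $\tau_j^{-1}x_i\tau_j=\alpha_j(x_i)$ for $j=0,1,2$, together with
\begin{align*}
\tau_0\tau_j&=\tau_j\tau_0\cdot\alpha_0(c_j)^{-1}\varphi(c_j)\qquad(j=1,2),\\
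\tau_1\tau_2&=\tau_2^{1+p}\tau_1\cdot\bigl(\gamma_2^{1+p}(c_1)\,\alpha_1(c')\bigr)^{-1}\gamma_1(c_2)\,\alpha_2(c_1),
\end{align*}
where $c'=\gamma_2^p(c_2)\cdot\alpha_2\gamma_2^{p-1}(c_2)\cdots\alpha_2^p(c_2)$.

\section{Commutators of lifts}\label{S4}

This section is independent of the previous ones. Let $p>2$, and let $K$ be any complete discrete valuation field of characteristic $0$ with residue field $F$ of characteristic $p$. Assume that $K$ contains a primitive $p$-th root of unity $\zeta$. Write $v$ for the valuation, $\mathfrak m$ for the maximal ideal, $U=1+\mathfrak m$ and $\Gamma=\Gamma_K$. Note that $\zeta\in U$.

\subsection{The statement}
Let $J$ be the augmentation ideal of $\F_p[\Gamma]$. If $W$ is a finite continuous $\F_p[\Gamma]$-module with $J^4W=0$, then $C_4(\Gamma)$ acts trivially on $W$. For $p\geqslant5$ so does $\Gamma^p$, because $g^p-1=(g-1)^p$.

\begin{Thm}\label{T4.1}
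Suppose $g_1,g_2\in\Gamma$ have linearly independent images in $\Gamma/\Gamma^pC_2(\Gamma)$. Then they fail to commute on some such module $W$. In particular, for $p\geqslant5$ they do not commute modulo $\Gamma^pC_4(\Gamma)$.
\end{Thm}

Until the end of the proof, assume that $g_1$ and $g_2$ commute on all such modules. For $a\in K_{alg}^*$ fixed by $g_1$ and $g_2$, define $\Phi(a)=(n_1,n_2)\in\F_p^2$ by
$$g_j(a^{1/p})=\zeta^{n_j}a^{1/p}.$$
The map $\Phi$ is a homomorphism. Its restriction to $K^*$ is surjective, since $g_1$ and $g_2$ are independent. We write $\wedge$ for the determinant on $\F_p^2$.

\subsection{Consequences of the Steinberg relation}

\begin{Lem}\label{L4.2}
Let $Q$, $P_r$ and $Q_r$ be finitely many finite $\F_p[\Gamma]$-modules on which $g_1$ and $g_2$ act trivially, with equivariant pairings $P_r\times Q_r\to Q$. Let $Q^0\subset Q$ and $Q_r^0\subset Q_r$ be submodules such that $\Gamma$ acts trivially on them and on the quotients by them, and such that $P_r\cdot Q_r^0\subset Q^0$.

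If $1$-cocycles $\phi_r$ in $P_r$ and $\psi_r$ in $Q_r$ satisfy $\sum_r\phi_r\cup\psi_r=0$ in $H^2(\Gamma,Q)$, then
$$\sum_r\bigl(\phi_r(g_1)\psi_r(g_2)-\phi_r(g_2)\psi_r(g_1)\bigr)=0 .$$
\end{Lem}

\begin{proof}
Choose a continuous cochain $z$ with
$$z(gh)=z(g)+gz(h)+\sum_r\phi_r(g)\cdot g\psi_r(h).$$
Then $\Gamma$ acts on $W=Q\oplus\bigoplus_rQ_r\oplus\F_p$ by
$$g(q,(q_r),n)=\Bigl(gq+\sum_r\phi_r(g)\cdot gq_r+nz(g),\ \bigl(gq_r+n\psi_r(g)\bigr),\ n\Bigr).$$
The ideal $J$ maps each term of the filtration
$$W\supset Q\oplus\bigoplus_rQ_r\supset Q\oplus\bigoplus_rQ_r^0\supset Q^0\supset0$$
into the next one. So $J^4W=0$, and $g_1,g_2$ commute on $W$. Now compare $g_1g_2$ and $g_2g_1$ on the vector $(0,0,1)$.
\end{proof}

Apply the lemma to trivial modules $\F_p$ and to the Steinberg relation $\{z,1-z\}=0$. We obtain
\begin{equation}\label{E4.1}
\Phi(z)\wedge\Phi(1-z)=0\qquad(z\in K\setminus\{0,1\}).
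\end{equation}

\begin{Lem}\label{L4.3}
$\Phi(U)=0$.
\end{Lem}

\begin{proof}
Suppose not. Since $1+\mathfrak m^j\subset K^{*p}$ for large $j$, there is a largest $j\geqslant1$ with $\Phi(1+\mathfrak m^j)\ne0$. Then $\ell(z)=\Phi(1-z)$ is a non-zero additive map on $\mathfrak m^j/\mathfrak m^{j+1}$.

If $\ell(z)\ne0$ and $u\in U$, then $\ell(uz)=\ell(z)$. By \eqref{E4.1}, both $\Phi(z)$ and $\Phi(uz)$ lie in $\F_p\ell(z)$. So $D=\Phi(U)$ is a line, and $\Phi(z)\in D$ whenever $\ell(z)\ne0$.

Let $u$ be any unit. A group is not the union of two proper subgroups, so there is $z$ with $\ell(z)\ne0$ and $\ell(uz)\ne0$. Hence $\Phi(u)\in D$.

As $\Phi$ is surjective, it follows that $\Phi(\varpi)\notin D$ for every uniformizer $\varpi$. Since $\Phi(1-\varpi)\in D$, relation \eqref{E4.1} gives $\Phi(1-\varpi)=0$. But the elements $1-\varpi$ generate $U$, a contradiction.
\end{proof}

Let $\Omega$ be the group of all $\xi\in K_{alg}^*$ with $\xi^p\in K^*$ and $\Phi(\xi^p)=0$. Its elements are fixed by $g_1$ and $g_2$. For $\xi\in\Omega$ with $\xi^p\ne1$, put
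$$M_0(\xi)=\sum_{i\in\F_p}\Phi(1-\zeta^i\xi)=\Phi(1-\xi^p),\qquad M_1(\xi)=\sum_{i\in\F_p}i\,\Phi(1-\zeta^i\xi).$$
A shift of the index gives
\begin{equation}\label{E4.2}
M_1(\zeta\xi)=M_1(\xi)-M_0(\xi).
\end{equation}

\begin{Lem}\label{L4.4}
Suppose $\xi,\eta\in\Omega$ and none of $\xi^p$, $\eta^p$, $(\xi\eta)^p$ equals $1$. Then
\begin{align}
M_1(\xi)\wedge\bigl(M_0(\eta)-M_0(\xi\eta)\bigr)&=M_1(\xi\eta)\wedge M_0(\eta)-M_0(\xi\eta)\wedge M_1(\eta),\label{E4.3}\\
M_0(\xi)\wedge\bigl(M_1(\xi\eta)-M_1(\eta)\bigr)&=M_1(\xi)\wedge M_0(\xi\eta)-M_0(\xi\eta)\wedge M_1(\eta).\label{E4.4}
\end{align}
\end{Lem}

\begin{proof}
Let $Z$ be the set of pairs $(\zeta^i\xi,\zeta^j\eta)$. It is an affine plane over $\F_p$, with coordinates $i,j$, on which $\Gamma$ acts by translations. It corresponds to the \'etale algebra $K[x,y]/(x^p-\xi^p,\,y^p-\eta^p)$. By Shapiro's lemma, the cohomology of this algebra is $H^*(\Gamma,\F_p^Z)$, and cup products are induced by multiplication of functions.

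The elements $(1-x)/(1-xy)$ and $x(1-y)/(1-xy)$ have sum $1$. Expand the corresponding Steinberg relation, using $\{1-x,x\}=0$ and $\{1-xy,1-xy\}=0$. We obtain in $H^2(\Gamma,\F_p^Z)$
\begin{equation}\label{E4.5}
\{1-x,1-y\}-\{1-x,1-xy\}-\{1-xy,1-y\}-\{1-xy,x\}=0 .
\end{equation}

Each entry depends on only one of the linear forms $i$, $j$, $i+j$. Its Kummer cocycle can therefore be taken with values in the functions on the corresponding quotient line of $Z$. In each symbol the two entries use different forms. So for the $r$-th symbol we have $Z=Z_r'\times Z_r$, where $Z_r'$ and $Z_r$ are the lines of the first and the second entry.

Let $Y$ be $Z$ or one of these lines. Let $Q(Y)$ be the quotient of $\F_p^Y$ by the functions $\rho$ such that $\sum_Y\rho P=0$ for all affine-linear $P$. Let $Q^0(Y)$ be the image in $Q(Y)$ of the functions with sum $0$. A translation changes $P$ by a constant. Hence $\Gamma$ acts trivially on $Q^0(Y)$ and on $Q(Y)/Q^0(Y)$.

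An affine-linear function on $Z$ is a sum of such functions on $Z_r'$ and on $Z_r$. Hence multiplication induces a pairing $\F_p^{Z_r'}\times Q(Z_r)\to Q(Z)$, which sends $\F_p^{Z'_r}\times Q^0(Z_r)$ into $Q^0(Z)$. The elements $g_1,g_2$ act trivially on $Z$. So Lemma \ref{L4.2} applies to the image of \eqref{E4.5} in $H^2(\Gamma,Q(Z))$.

The values at $g_1,g_2$ of the Kummer cocycle of an entry are given by $\Phi$. For the entry $x$ this is the function $i\mapsto\Phi(\zeta^i\xi)$, which is constant by Lemma \ref{L4.3}. Constants vanish in $Q(Z_r)$, since $\sum_i1=\sum_ii=0$ in $\F_p$. So the last symbol contributes nothing. Put
$$a_i=\Phi(1-\zeta^i\xi),\qquad b_j=\Phi(1-\zeta^j\eta),\qquad c_l=\Phi(1-\zeta^l\xi\eta).$$
We have shown that, for all affine-linear $P$,
$$\sum_{i,j}P(i,j)\,\bigl(a_i\wedge b_j-a_i\wedge c_{i+j}-c_{i+j}\wedge b_j\bigr)=0 .$$
The choice $P=i$ gives \eqref{E4.3}, and the choice $P=j$ gives \eqref{E4.4}.
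\end{proof}

\subsection{Proof of Theorem \ref{T4.1}}
We construct a function which changes under multiplication by $\zeta$, and then show that it does not change.

\medskip
\emph{Step 1. There is a unit $y$ with residue $\ne1$ such that $\Phi(y)=0$ and $\mathbf n:=\Phi(1-y)\ne0$.}

By Lemma \ref{L4.3} and surjectivity, $\Phi$ induces a non-zero homomorphism on $F^*$. If there were no such $y$, its kernel together with $0$ would be a proper subfield $F_0\subset F$ with $F^*/F_0^*$ finite. This forces $F$ to be finite. But then $F^*$ is $p$-divisible and $\Phi$ vanishes on it, a contradiction.

\medskip
\emph{Step 2. The function $\mu$.}

Let $\Xi=\{\xi\mid\xi^p\in U\}$ and $Y=\{\eta\mid\eta^p\in yU\}$. Both sets lie in $\Omega$. The group $\Xi$ contains $U$ and acts on $Y$ by multiplication. By Lemma \ref{L4.3}, $M_0(\eta)=\mathbf n$ for all $\eta\in Y$.

For $\xi\in\Xi$ with $\xi^p\ne1$ and $\eta\in Y$, relation \eqref{E4.3} becomes
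$$\mathbf n\wedge M_1(\xi\eta)=-\,\mathbf n\wedge M_1(\eta).$$
Apply this twice with $\xi$, and once with $\xi^2$. It follows that $\mathbf n\wedge M_1(\eta)=0$. So $M_1(\eta)=\mu(\eta)\,\mathbf n$ for a function $\mu:Y\to\F_p$. By \eqref{E4.2},
\begin{equation}\label{E4.6}
\mu(\zeta\eta)=\mu(\eta)-1 .
\end{equation}

\emph{Step 3. Invariance of $\mu$.}

Put $\chi(a)=\Phi(a)\wedge\mathbf n$. This is a non-zero character of $K^*/U$. Let
$$S=\{x\in U\setminus\{1\}\mid\chi(1-x)\ne0\}.$$
Take $x\in S$ and $\xi$ with $\xi^p=x$. Relation \eqref{E4.4} becomes
$$\bigl(\mu(\xi\eta)-\mu(\eta)\bigr)\,\chi(1-x)=M_1(\xi)\wedge\mathbf n .$$
So $\mu(\xi\eta)-\mu(\eta)$ does not depend on $\eta\in Y$. Applying this $p$ times gives $\mu(x\eta)=\mu(\eta)$. Thus $\mu$ is invariant under the group generated by $S$.

\medskip
\emph{Step 4. This group contains $\zeta$.}

Put $\lambda=1-\zeta$. If $\chi(\lambda)\ne0$, then $\zeta\in S$. So assume $\chi(\lambda)=0$. It suffices to find $x$ with $x\in S$ and $x\zeta\in S$.

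Suppose first that $\chi(u)\ne0$ for some unit $u$. The residue of $u$ is not $-1$, so $1+u$ is a unit. Since $\chi(1+u^{-1})=\chi(1+u)-\chi(u)$, after possibly replacing $u$ by $u^{-1}$ we have also $\chi(1+u)\ne0$. Take $x=1-\lambda u$. Then $1-x\zeta=\lambda(1+u-\lambda u)$, so both $x$ and $x\zeta$ lie in $S$.

Otherwise $\chi$ is a non-zero multiple of $v$. Then $p$ divides $v(\lambda)$, so $v(\lambda)>1$. Take $x=1-\varpi$ with $\varpi$ a uniformizer. Both $1-x$ and $1-x\zeta$ have valuation $1$, so again $x,x\zeta\in S$.

\medskip
Steps 3 and 4 contradict \eqref{E4.6}. The theorem is proved.\qed

\subsection{Application to $\Gamma_{<p}$}
Let $K$ be $N$-dimensional with local parameters $\pi_1,\dots,\pi_N$. Let $L$ be the Lie algebra of $\Gamma_{<p}$. As in \cite{Ab1}, let $\bar l^{(i)}\in L$ be lifts of the automorphisms $\pi_j^{1/p}\mapsto\zeta^{\delta_{ij}}\pi_j^{1/p}$.

\begin{Cor}\label{C4.5}
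Suppose $N\geqslant2$.

{\rm a)} The lifts can be chosen to commute modulo $C_3(L)$. In particular, commuting lifts exist if $p=3$.

{\rm b)} If $p\geqslant5$, then $[\bar l^{(i)},\bar l^{(j)}]\notin C_4(L)$ for all $i\ne j$ and every choice of the lifts.

{\rm c)} If $p\geqslant5$, then $L/C_4(L)$ has no grading for which it is topologically generated in degree one. In particular, among the Lie algebras of class $<p$, the algebra $L$ cannot be defined by quadratic relations.
\end{Cor}

\begin{proof}
a) This agrees with \cite[Cor.\,4.13]{Ab1}; here is a direct argument. Let $v_1,\dots,v_N$ be the components of the valuation of rank $N$ attached to the local parameters. Take for $\bar l^{(i)}$ an element which corresponds to $v_i\bmod p$ under Kummer duality. For two such elements, $\Phi=(v_i,v_j)$ satisfies \eqref{E4.1} by the ultrametric inequality. So $\Phi(a)\wedge\Phi(b)$ factors through $K_2(K)/p$.

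Let $\chi$ be a character of the commutator subgroup of $\Gamma/\Gamma^pC_3(\Gamma)$. It defines a central extension of $\Gamma/\Gamma^pC_2(\Gamma)$ by $\F_p$, of period $p$. The class of this extension is therefore a sum of cup products of the Kummer characters of some $a_r,b_r\in K^*$. The value of $\chi$ on our commutator is $\pm\sum_r\Phi(a_r)\wedge\Phi(b_r)$.

The class vanishes in $H^2(\Gamma,\F_p)$, and the symbol map $K_2(K)/p\to H^2(\Gamma,\F_p)$ is injective \cite{BK}. So $\sum_r\{a_r,b_r\}=0$, and the value of $\chi$ is $0$. As $\chi$ is arbitrary, the commutator is trivial.

b) The lifts are independent modulo $C_2(L)$. Elements which commute in $L/C_4(L)$ also commute in the corresponding group $\Gamma/\Gamma^pC_4(\Gamma)$. Now apply Theorem \ref{T4.1}.

c) Suppose there is such a grading. Replace the lifts from a) by their components of degree one. The new elements are still lifts. Their brackets have degree two and lie in $C_3$, so they vanish in $L/C_4(L)$. This contradicts b).
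\end{proof}

\end{document}
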